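\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\vol}{vol}
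\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Mass formulas and the punctual Hilbert scheme]{Mass formulas and the punctual Hilbert scheme: a proof by Eisenstein families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wood and Yasuda equating the number of points of the punctual Hilbert scheme with a weighted count of local Galois representations into the symmetric group. The count of representations is done by one change of variables, from roots to families of Eisenstein polynomials. No mass formula, Artin conductor or cell decomposition is used.
\end{abstract}

\maketitle

\section{Introduction}

Partition numbers answer two counting problems, one arithmetic and one geometric. Let $K$ be a local field with residue field $\FF_q$, and let $P(n,r)$ count the partitions of $n$ with $r$ parts. The arithmetic answer is Bhargava's mass formula \cite{Bha07}. In the form given to it by Kedlaya \cite{Ked07}, it reads
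\begin{equation}\label{eq:Bhargava}
\frac{1}{n!}\sum_{\rho}q^{-\ba(\rho)}=\sum_{m=0}^{n-1}P(n,n-m)\,q^{-m},
\end{equation}
where the sum is over continuous homomorphisms from the absolute Galois group $G_K$ to $S_n$, and $\ba$ is the Artin conductor. The geometric problem is to count the $\FF_q$-points of the scheme $Z$ of length $n$ subschemes of the plane concentrated at the origin. Its answer is the same polynomial, with $q$ in place of $q^{-1}$ \cite{Lus55,ES87,CV08}.

Wood and Yasuda \cite{WY15} related the two problems through the wild McKay correspondence. They conjectured that the number of points in the central fiber of a crepant resolution of a quotient singularity is a sum over Galois representations, each counted with a weight $\bw$. Their main theorem \cite[Theorem 1.2]{WY15} is the case of the Hilbert--Chow morphism. The representation involved is $2\sigma=\sigma\oplus\sigma$, with $\sigma$ the defining representation of $S_n$.

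\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
For every local field $K$ with residue field $\FF_q$ and every $n\ge1$,
\[
\sharp Z(\FF_q)=\frac{1}{n!}\sum_{\rho}q^{\bw_{2\sigma}(\rho)}=\sum_{m=0}^{n-1}P(n,n-m)\,q^{m}.
\]
\end{thm}

Our purpose is to prove this directly from the definitions. In \cite{WY15}, the middle term is reached at the end of a chain of results. Serre's mass formula \cite{Ser78} counts totally ramified fields. Applying it over each unramified extension, and accounting for automorphisms of towers, one counts all fields. A further combinatorial step, which in \cite{Ked07} is the exponential formula, counts \'etale algebras. Finally the weight is converted into an Artin conductor, and the conductor into a discriminant. The first term is obtained from a cell decomposition of $Z$. A second proof, due to Yasuda \cite{Yas17}, obtains the first equality from a general wild McKay correspondence and the crepancy of the Hilbert--Chow morphism, and it needs a count of $Z(\FF_q)$ for the explicit formula.

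We replace the whole arithmetic chain by a single computation. One polynomial cannot describe every maximal order, since $\ZZ_2^3$, for instance, is not monogenic. We therefore use a \emph{family} of Eisenstein polynomials, one for each orbit of inertia, permuted by Frobenius. Numbering the roots of such a family produces a homomorphism $\rho\colon G_K\to S_n$ together with a uniformizer of its tuning module. The Jacobian of the map from roots to coefficients has absolute value $q^{-\bv_{2\sigma}(\rho)}$, where $\bv$ is the determinantal term in the definition of the weight. Comparing volumes then evaluates the sum. Transitive and intransitive representations, tame or wild, are treated together, and neither automorphism groups nor generating functions occur.

The idea of comparing uniformizers with Eisenstein polynomials is Serre's \cite{Ser78}; what we add is to carry it out for Frobenius-stable families, directly on the tuning module. Yasuda \cite{Yas24} gave a motivic form of Serre's argument for connected covers, and Caruso \cite{Car22} studied the roots of a single random polynomial in \'etale algebras. The count of $Z(\FF_q)$ by colon ideals, which we include in full, is not new. Its inductive step is the elementary modification of Huang, Jiang and Oblomkov \cite[Section 4]{HJO26}; see also \cite{Lua26,Lyn23}.

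Section \ref{sec:weights} recalls the weight and writes it as a determinant. Section \ref{sec:comparison} contains the change of variables. In Section \ref{sec:McKay} we count ideals and deduce the theorem, one partition at a time.

\subsection{Convention}

The field $K$ is complete for a discrete valuation, has finite residue field $\kappa=\FF_q$, and may have any characteristic. We write $\varpi$ for a uniformizer, $\cO^{\sep}$ for the valuation ring of $K^{\sep}$, and normalize the absolute value of $K^{\sep}$ by $|\varpi|=q^{-1}$. The inertia group is $I_K\subset G_K$, and its fixed field is $K^{\nr}$. A \emph{lattice} is a free $\cO_K$-module of rank $n$, and $\vol$ is its Haar measure of total mass one.

Besides basic facts on local fields \cite{Ser79}, we use only the change of variables formula, in the following form. Let $\Phi\colon\Xi\to\Lambda$ be a map of lattices given in bases by polynomials over $K$. If $|\det d\Phi|$ is a nonzero constant $c$ on an open set $U\subset\Xi$, then
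\begin{equation}\label{eq:change}
c\cdot\vol(U)=\int_{\Lambda}\sharp\bigl(U\cap\Phi^{-1}(f)\bigr)\,df.
\end{equation}
Indeed, $U$ is a countable disjoint union of balls, on each of which $\Phi$ is injective and multiplies volumes by $c$ \cite[Section 7.4]{Igu00}.

\section{Total masses and weights}\label{sec:weights}

\subsection{Definitions}

We follow \cite[Sections 2 and 3]{WY15}. Let $\Gamma$ be a finite group, $S_{K,\Gamma}$ the set of continuous homomorphisms $G_K\to\Gamma$, and $\tau\colon\Gamma\to\GL_d(\cO_K)$ a representation. The $\Gamma$-torsor attached to $\rho\in S_{K,\Gamma}$ has coordinate ring
\[
M_\rho=\{F\colon\Gamma\to K^{\sep}\mid g(F(s))=F(s\rho(g)^{-1})\text{ for all }g\in G_K,\ s\in\Gamma\},
\]
on which $\Gamma$ acts from the right by $(F\cdot\gamma)(s)=F(\gamma s)$. The integer ring $\cO_{M_\rho}$ consists of the functions with values in $\cO^{\sep}$.

\begin{defn}
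The \emph{tuning module} of $\rho$ consists of those $F\in\cO_{M_\rho}^{\oplus d}$ with $F\cdot\gamma=\tau(\gamma)F$ for all $\gamma\in\Gamma$. Let $D\in\cO_{M_\rho}$ be the determinant of an $\cO_K$-basis of this module, and put
\[
\bv_\tau(\rho):=\frac{1}{\sharp\Gamma}\length_{\cO_K}\bigl(\cO_{M_\rho}/(D)\bigr),\qquad
\bar{\bt}_\tau(\rho):=\codim\,(\kappa^d)^{\rho(I_K)}.
\]
The \emph{weight} is $\bw_\tau:=\bar{\bt}_\tau-\bv_\tau$, and the corresponding \emph{total mass} is
\[
M(K,\Gamma,-\bw_\tau):=\frac{1}{\sharp\Gamma}\sum_{\rho\in S_{K,\Gamma}}q^{\bw_\tau(\rho)}.
\]
\end{defn}

In \cite{WY15}, $\bar{\bt}_\tau$ is defined through the stabilizer of a connected component of the torsor over $K^{\nr}$. That stabilizer is conjugate to $\rho(I_K)$.

\subsection{Permutation representations}

For $\rho\in S_{K,S_n}$, consider the ring
\[
\Xi_\rho:=\{z\in(\cO^{\sep})^n\mid g(z_i)=z_{\rho(g)i}\text{ for all }g\in G_K\text{ and all }i\}.
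\]
Let $L_i$ be the fixed field of the stabilizer of $i$. Keeping one coordinate from each $G_K$-orbit identifies $\Xi_\rho$ with a product of rings $\cO_{L_i}$, and the $n$ coordinates are then all the embeddings of the factors. So $\Xi_\rho$ is a lattice, and multiplication by $z$ has determinant $\prod_i z_i$ on it. The units of $\Xi_\rho$ are the $z$ with all $|z_i|=1$.

Let $A$ be an $n\times n$ matrix whose columns form a basis of $\Xi_\rho$, and put
\[
\delta(\rho):=|\det A|.
\]
By definition, $(\det A)^2$ is the discriminant of the product of fields just described. Hence $\delta(\rho)\ne0$, and $\delta(\rho)=1$ if $\rho$ is unramified. The next lemma is a form of \cite[Theorem 4.8]{WY15} that involves no conductor.

\begin{lem}\label{lem:weight}
If $\rho(I_K)$ has $\ell$ orbits on $\{1,\dots,n\}$, then
\[
q^{\bw_{2\sigma}(\rho)}=q^{2(n-\ell)}\,\delta(\rho)^2.
\]
\end{lem}

\begin{proof}
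The fixed space of $\rho(I_K)$ in $\kappa^n$ has dimension $\ell$, so $\bar{\bt}_{2\sigma}(\rho)=2(n-\ell)$. An element of the tuning module for $\sigma$ has the form $F(s)=\sigma(s)z$ with $z=F(1)$, and such a function lies in $\cO_{M_\rho}^{\oplus n}$ exactly when $z\in\Xi_\rho$. For $2\sigma$ we get two copies of this module, so $D(s)=\det(\sigma(s)A)^2$. Therefore
\[
q^{-n!\,\bv_{2\sigma}(\rho)}=|N_{M_\rho/K}(D)|=\prod_{s\in S_n}|D(s)|=\delta(\rho)^{2\cdot n!}.\qedhere
\]
\end{proof}

\section{A comparison of uniformizers and Eisenstein families}\label{sec:comparison}

\subsection{Shapes}

\begin{defn}
A \emph{shape} is a pair $(\cB,\phi)$, where $\cB$ is a decomposition of $\{1,\dots,n\}$ into nonempty blocks and $\phi$ is a permutation of the blocks preserving their sizes. Its \emph{type} is the partition $\lambda$ of $n$ formed by these sizes. The shape of $\rho\in S_{K,S_n}$ consists of the orbits of $\rho(I_K)$ and the permutation that Frobenius induces on them. The type of $\rho$ is the type of its shape.
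\end{defn}

Put $\lambda!:=\prod_j\lambda_j!$. If $\lambda$ has $m_e$ parts equal to $e$, there are $n!/(\lambda!\prod_e m_e!)$ choices of $\cB$, and then $\prod_e m_e!$ choices of $\phi$. Thus
\begin{equation}\label{eq:shapes}
\sharp\{\text{shapes of type }\lambda\}=n!/\lambda!.
\end{equation}

For the rest of this section, fix a shape $(\cB,\phi)$ of type $\lambda$ with $\ell$ blocks. Let $\cS$ be the set of all $\rho$ of this shape, and let $B(i)$ be the block containing $i$. We let $G_K$ act on $\cB$ through $G_K/I_K$, with Frobenius acting as $\phi$.

\subsection{Eisenstein families}

Let $\Lambda$ be the $\cO_K$-module of families $f=(f_B)_{B\in\cB}$ of polynomials
\[
f_B=\sum_{0\le a<\sharp B}c_{B,a}T^a\in\cO^{\sep}[T]\quad\text{such that}\quad g(f_B)=f_{gB}\quad(g\in G_K).
\]
Taking coefficients identifies $\Lambda$ with $\Xi_{\rho_0}$, where $\rho_0$ is the unramified action $g(B,a)=(gB,a)$ on the $n$ pairs $(B,a)$. So $\Lambda$ is a lattice, the coefficients $c_{B,a}$ lie in $K^{\nr}$, and a basis matrix $A_0$ of $\Lambda$ has $|\det A_0|=1$. We write $P_B:=T^{\sharp B}+f_B$.

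\begin{defn}
We call $f\in\Lambda$ an \emph{Eisenstein family} if every $P_B$ is an Eisenstein polynomial over $K^{\nr}$, and denote the set of these families by $\cE$. For $\rho\in\cS$, the set of \emph{uniformizers} is
\[
\Pi_\rho:=\{z\in\Xi_\rho\mid |z_i|=q^{-1/\sharp B(i)}\text{ for all }i\}.
\]
\end{defn}

Both sets are open and nonempty. Indeed, $\cE$ contains the family with all $f_B=\varpi$. As $\sharp B(i)$ is the ramification index of $L_i/K$, an element of $\Pi_\rho$ is a choice of uniformizer in each factor of $\Xi_\rho$.

\begin{lem}\label{lem:evaluation}
For $\rho\in\cS$ and $z\in\Pi_\rho$, the map
\[
\ev_z\colon\Lambda\to\Xi_\rho,\qquad f\mapsto\bigl(f_{B(i)}(z_i)\bigr)_i
\]
is an isomorphism of lattices. Moreover,
\[
\vol(\Pi_\rho)=q^{n-\ell}\vol(\cE)\qquad\text{and}\qquad
\prod_{B\in\cB}\ \prod_{\substack{i,j\in B\\ i\ne j}}|z_i-z_j|=\delta(\rho)^2.
\]
\end{lem}

\begin{proof}
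Extend $\ev_z$ to a $K$-linear map $\Lambda\otimes K\to\Xi_\rho\otimes K$. For $i\in B$, the nonzero terms of $f_B(z_i)$ have distinct absolute values, because $|c_{B,a}|\in q^{\ZZ}\cup\{0\}$. Hence
\[
|f_B(z_i)|=\max_{0\le a<\sharp B}|c_{B,a}|\,q^{-a/\sharp B}.
\]
So the extended map is injective, and therefore bijective. The maximum is at most $1$ if and only if all $|c_{B,a}|\le1$. It equals $q^{-1}$ if and only if $|c_{B,0}|=q^{-1}$ and all $|c_{B,a}|\le q^{-1}$, which is the Eisenstein condition. This shows that
\[
\ev_z(\Lambda)=\Xi_\rho\qquad\text{and}\qquad\ev_z(\cE)=\varpi\,\Xi_\rho^\times.
\]
On the other hand, $\Pi_\rho=z\,\Xi_\rho^\times$. Multiplication by $\varpi$ scales volumes by $q^{-n}$, and multiplication by $z$ scales them by $\prod_i|z_i|=q^{-\ell}$. The first formula follows.

In the coordinates $c_{B,a}$, the map $\ev_z$ is a block diagonal matrix $V$ with the Vandermonde blocks $(z_i^a)_{i\in B,\,0\le a<\sharp B}$. The columns of $VA_0$ form a basis of $\Xi_\rho$, so $\delta(\rho)=|\det V|$. Squaring gives the second formula.
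\end{proof}

\subsection{The mass of a shape}

\begin{prop}\label{prop:mass}
We have $\displaystyle\sum_{\rho\in\cS}\delta(\rho)^2=\lambda!\cdot q^{\ell-n}$.
\end{prop}

\begin{proof}
For $\rho\in\cS$, define $\Phi_\rho\colon\Xi_\rho\to\Lambda$ by sending $z$ to the family with
\[
P_B=\prod_{i\in B}(T-z_i).
\]
In bases of the two lattices this is a polynomial map, and its coefficients lie in $K$ since it takes $\cO_K^n$ into $\cO_K^n$. It sends $\Pi_\rho$ into $\cE$. Differentiating the identities $P_{B(i)}(z_i)=0$ at $z\in\Pi_\rho$ in a direction $u\in\Xi_\rho$, we get
\[
\ev_z\bigl((d\Phi_\rho)_z(u)\bigr)=-\bigl(P'_{B(i)}(z_i)\,u_i\bigr)_i.
\]
By Lemma \ref{lem:evaluation}, it follows that $|\det(d\Phi_\rho)_z|=\prod_i|P'_{B(i)}(z_i)|=\delta(\rho)^2$. Apply \eqref{eq:change} to each $\Pi_\rho$ and sum over $\cS$, which is countable by Krasner's lemma. Using the volume formula of Lemma \ref{lem:evaluation}, we obtain
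\begin{equation}\label{eq:fibers}
q^{n-\ell}\vol(\cE)\sum_{\rho\in\cS}\delta(\rho)^2
=\int_{\cE}\sharp\{(\rho,z)\mid\rho\in\cS,\ z\in\Pi_\rho,\ \Phi_\rho(z)=f\}\,df.
\end{equation}
Since $\vol(\cE)>0$, it remains to show that the integrand is $\lambda!$ almost everywhere.

For $f\in\cE$, each $P_B$ is irreducible over $K^{\nr}$. It is thus separable unless $P_B'=0$, which forces $\sharp B\ge2$ and $c_{B,1}=0$. As $A_0$ is invertible, the last equation defines a proper $K$-subspace of $\Lambda\otimes K$, which has measure zero. So we may assume that all $P_B$ are separable.

There are then $\lambda!$ tuples $z$ such that, for each $B$, the entries $(z_i)_{i\in B}$ list the roots of $P_B$. Fix one of them. An element $g\in G_K$ carries the roots of $P_B$ onto those of $P_{gB}$. Hence there is exactly one permutation $\rho(g)$ with
\[
\rho(g)B=gB\quad\text{for all }B,\qquad g(z_i)=z_{\rho(g)i}\quad\text{for all }i.
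\]
By uniqueness $\rho$ is a homomorphism, and its kernel is open. Irreducibility of the $P_B$ over $K^{\nr}$ says that the orbits of $\rho(I_K)$ are the blocks, so $\rho\in\cS$. The roots of $P_B$ have absolute value $q^{-1/\sharp B}$, so $z\in\Pi_\rho$. Thus each of the $\lambda!$ tuples belongs to exactly one pair $(\rho,z)$ counted in \eqref{eq:fibers}, and every such pair arises in this way.
\end{proof}

\begin{rem}
For a single block, the proposition is Serre's mass formula, and the proof reduces to his. In general it is equivalent to Bhargava's formula for a fixed splitting type \cite{Bha07}. Summing it over all shapes by means of \eqref{eq:shapes} gives \eqref{eq:Bhargava} in its original form, with discriminants in place of conductors.
\end{rem}

\begin{example}
Take $K=\QQ_2$, $n=2$ and a single block. The six elements of $\cS$ correspond to the ramified quadratic extensions. Two have $\delta^2=1/4$ and four have $\delta^2=1/8$. The sum is $1=2!\cdot2^{-1}$.
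\end{example}

\section{The McKay correspondence}\label{sec:McKay}

\subsection{Ideals of a given type}

Let $R=\kappa[[x,y]]$. The \emph{type} of an ideal $I\subset R$ of finite colength is the partition formed by the sizes of the Jordan blocks of $x$ on $R/I$. If it has $\ell$ parts, then the kernel and the cokernel of $x$ on $R/I$ have dimension $\ell$. In particular $I+xR=(x,y^\ell)$. The following argument is that of \cite{HJO26}.

\begin{prop}\label{prop:ideals}
If $\lambda$ is a partition of $n\ge0$ with $\ell$ parts, then exactly $q^{n-\ell}$ ideals have type $\lambda$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Subtracting $1$ from every part of $\lambda$ leaves a partition $\mu$ of $n-\ell$, say with $k\le\ell$ parts. Since $R/(I:x)\cong x(R/I)$, an ideal $I$ has type $\lambda$ if and only if $(I:x)$ has type $\mu$ and $I+xR=(x,y^\ell)$. By induction there are $q^{n-\ell-k}$ ideals $J$ of type $\mu$. It suffices to show that for each of them, exactly $q^k$ ideals $I$ satisfy
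\begin{equation}\label{eq:lift}
I\cap xR=xJ\qquad\text{and}\qquad I+xR=(x,y^\ell),
\end{equation}
the first condition being equivalent to $(I:x)=J$.

Let $C$ be the set of $h\in J$ with $h\equiv y^\ell\bmod x$. As $y^\ell\in(x,y^k)=J+xR$, this set is nonempty, and so it is a coset of $J\cap xR$. For $h\in C$, the ideal $I_h:=hR+xJ$ satisfies \eqref{eq:lift}: if $x$ divides $rh$, then $x$ divides $r$, whence $rh\in xJ$. Conversely, an ideal $I$ satisfying \eqref{eq:lift} contains some $h\equiv y^\ell\bmod x$. Then $h\in I\subset J$, and $I=hR+(I\cap xR)=I_h$. Finally, $I_h=I_{h'}$ if and only if $h-h'\in xJ$, again by \eqref{eq:lift}.

The number of solutions is therefore the order of $(J\cap xR)/xJ\cong(J:x)/J$. This is the kernel of $x$ on $R/J$, which has $q^k$ elements.
\end{proof}

\subsection{The punctual Hilbert scheme}

Let $Z$ be the fiber of the Hilbert--Chow morphism
\[
\Hilb^n(\Aff^2_{\cO_K}/\cO_K)\to\Aff^{2n}_{\cO_K}/S_n
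\]
over the origin of the special fiber. Its $\kappa$-points are the length $n$ subschemes of $\Aff^2_\kappa$ supported at the origin, that is, the ideals of colength $n$ in $R$. The morphism is a crepant resolution, which is why the theorem is a case of the conjecture in \cite{WY15}, but the proof does not use this fact.

\begin{thm}\label{thm:main}
For every partition $\lambda$ of $n\ge1$ with $\ell$ parts,
\[
\sharp\{I\in Z(\kappa)\text{ of type }\lambda\}=q^{n-\ell}
=\frac{1}{n!}\sum_{\rho\text{ of type }\lambda}q^{\bw_{2\sigma}(\rho)}.
\]
Consequently,
\[
\sharp Z(\kappa)=M(K,S_n,-\bw_{2\sigma})=\sum_{m=0}^{n-1}P(n,n-m)\,q^m.
\]
\end{thm}

\begin{proof}
The first equality is Proposition \ref{prop:ideals}. For the second, group the $\rho$ according to their shapes. By \eqref{eq:shapes}, Lemma \ref{lem:weight} and Proposition \ref{prop:mass},
\[
\frac{1}{n!}\sum_{\rho\text{ of type }\lambda}q^{\bw_{2\sigma}(\rho)}
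=\frac{1}{n!}\cdot\frac{n!}{\lambda!}\cdot q^{2(n-\ell)}\cdot\lambda!\,q^{\ell-n}=q^{n-\ell}.
\]
Summing over $\lambda$ and putting $m=n-\ell$ gives the last assertion.
\end{proof}

\end{document}
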